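# Thick flag manifolds are projective spectra: a proof by one regular sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato proved that the thick flag manifold of a Kac–Moody algebra is the projective spectrum of the ring of dual integrable highest weight modules, and that the analogous statement holds for its Schubert varieties. We give a short proof, valid for every generalized Cartan matrix and in every characteristic. Certain sums of powers of extremal Plücker coordinates form an infinite regular sequence, and cancelling one of its terms shows that the extremal charts cover the projective spectrum. A separate section recovers projective normality.

## 1. Introduction

Let $\mathfrak g$ be a Kac–Moody algebra, not necessarily symmetrizable, with Weyl group $W$. We work over an algebraically closed field $k$ of any characteristic. Let $\mathbb X$ be the thick flag manifold, and let $\mathbb X^w$, for $w\in W$, be its Borel orbit closures. Put
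$$R=\bigoplus_{\lambda\in P_+}L(\lambda)^\vee,\qquad R^w=\bigoplus_{\lambda\in P_+}L^w(\lambda)^\vee .$$
Here $L(\lambda)$ is the maximal integrable highest weight module, $L^w(\lambda)$ is its thick Demazure submodule, and $\vee$ denotes the restricted dual.

**Theorem A** (Kato [Kat, Theorem 1]). *There are isomorphisms of schemes $\mathbb X\cong\operatorname{Proj}R$ and $\mathbb X^w\cong\operatorname{Proj}R^w$ for all $w\in W$.*

**Previous work.** In finite type the theorem is classical. The finite-dimensional, or *thin*, Schubert varieties of arbitrary Kac–Moody groups were treated by Kumar [Ku1] and Mathieu [M1, M2]. Kashiwara [Kas] constructed $\mathbb X$ and asked whether his embedding of it is closed. Theorem A answers this question. I know of no proof in this generality other than Kato's.

For $\mathbb X$, Kato proves Borel–Weil theorems on both $\mathbb X$ and $\operatorname{Proj}R$. He classifies the torus-fixed points of $\operatorname{Proj}R$ by placing them on thin Schubert varieties, and then contracts a hypothetical boundary to a fixed point.

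For $\mathbb X^w$, he first computes $H^0(\mathbb X^w,\mathcal O(\lambda))$. That computation uses canonical Frobenius splittings, the splitting of Richardson varieties [KuS], partial flag manifolds, inverse limits and reduction modulo $p$.

**What is new.** The contribution is the proof in §3, which uses none of those steps.

- The statement for $\mathbb X$ follows from an explicit infinite regular sequence (Lemma 2) by a single cancellation (Proposition 3). No cohomology group on a thick scheme is computed.
- The statement for $\mathbb X^w$ is then a formal consequence.

Apart from the construction of the groups, the only substantial input is the theorem of Kumar and Mathieu that cones over thin Schubert varieties are Cohen–Macaulay. It concerns finitely generated rings only, and belongs to the same thin theory on which Kato's proof rests.

Kato states the isomorphism $\mathbb X^w\cong\operatorname{Proj}R^w$ together with projective normality [Kat, Corollary 2.21]. In §4 we give a direct proof of this too, along with his description of global sections and his Frobenius splitting. We do not reprove his separate result on intersections of Demazure modules. No result of [Kat] is used.

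## 2. Setting

### 2.1. Modules and groups

The facts in this subsection are standard; see [M1, M2], [Ro, §§2–3] and, in characteristic zero, [Ku2].

Let $U^+$ and $U^-$ be the subalgebras generated by the divided powers $E_i^{(m)}$ and $F_i^{(m)}$, respectively, in the Kostant–Tits form of the enveloping algebra over $k$. Put $P_+=\bigoplus_i\mathbb Z_{\ge0}\varpi_i$ and $\rho=\sum_i\varpi_i$. The module $L(\lambda)$ has a highest weight vector $\eta_\lambda$, and
$$L(\lambda)=U^-\eta_\lambda=U^-\Big/\sum_i\ \sum_{m>\langle\alpha_i^\vee,\lambda\rangle}U^-F_i^{(m)}. \tag{1}$$
The weight space $L(\lambda)_{\lambda-\beta}$ and its dual are said to have *depth* $\operatorname{ht}\beta$. Each depth is finite-dimensional.

The group $SL_2$ attached to $i$ acts on $L(\lambda)$. In it, put
$$y_i(t)=\sum_m t^mF_i^{(m)},\qquad \dot s_i=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $\dot w$ be the product of the $\dot s_i$ along a reduced word for $w$. The thick and thin Demazure modules are
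$$L^w(\lambda)=U^-\dot w\eta_\lambda,\qquad L_w(\lambda)=U^+\dot w\eta_\lambda .$$

The completed negative unipotent group is $N=\operatorname{Spec}(U^-)^\vee$. Its coordinate ring is a polynomial ring, and it acts on the completions of the $L(\lambda)$. For each $i$ we have $N=N_i\rtimes y_i(\mathbb G_a)$, where $\dot s_i$ normalizes $N_i$.

By (1), each $R_\lambda=L(\lambda)^\vee$ is a subspace of $k[N]$. The product in $R$ is the product of functions on $N$. It is dual to $L(\lambda+\mu)\to L(\lambda)\otimes L(\mu)$, so the groups above act on $R$ by automorphisms.

Let $p_w^\lambda\in R_\lambda$ be the weight vector with $p_w^\lambda(\dot w\eta_\lambda)=1$. Then $p_w^\lambda=\dot w\,p_e^\lambda$ and $p_w^\lambda p_w^\mu=p_w^{\lambda+\mu}$. We write $p_w=p_w^\rho$.

### 2.2. The open immersion

Put $A=\bigoplus_{n\ge0}R_{n\rho}$, with $R_{n\rho}$ in degree $n$. Evaluation at the vectors $\dot w\eta_{n\rho}$ defines a point $x_w\in\operatorname{Proj}A$. Let $D(p_w)\subset\operatorname{Proj}A$ be the affine open set where $p_w\ne0$.

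As a function on $N$, $p_e$ is the constant $1$. By (1), the map $U^-\to L(n\rho)$ is bijective in depths at most $n$. Hence
$$A[1/p_e]_0=\bigcup_nR_{n\rho}=k[N].$$
So $D(p_e)=Nx_e\cong N$ is the big cell, and $D(p_w)=\dot wNx_e$. The thick flag manifold is the union of the translates of the big cell:
$$\mathbb X=\bigcup_{w\in W}D(p_w).$$
The thick Schubert variety $\mathbb X^w$ is the reduced closure of $Nx_w$ in $\mathbb X$.

This scheme structure agrees with Kashiwara's. Both schemes are integral, separated and covered by the translates of $N$. In both, $\dot s_i$ acts on $N$ by the birational map
$$\gamma\,y_i(t)\longmapsto(\dot s_i\gamma\dot s_i^{-1})\,y_i(-1/t)\qquad(\gamma\in N_i).$$
Their charts are therefore the same subrings of the function field $k(N)$, and these subrings determine an integral separated scheme.

The multigraded spectrum $\operatorname{Proj}R$ is glued from the schemes $\operatorname{Spec}R[1/f]_0$, where $f=\prod_if_i$ with $f_i\in R_{\varpi_i}$. Since $R[1/f]_0=A[1/f]_0$ and each $p_w$ is such a product, we have open immersions
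$$\mathbb X\subset\operatorname{Proj}R\subset\operatorname{Proj}A. \tag{2}$$
The problem is to show that the $p_w$ have no common zero on $\operatorname{Proj}A$.

### 2.3. The thin input

The module $L(\lambda)$ is the directed union of the finite-dimensional spaces $L_u(\lambda)$. Consider the quotient ring $A_u=\bigoplus_{n\ge 0}L_u(n\rho)^*$ of $A$.

**Thin theorem** (Kumar [Ku1], Mathieu [M1, M2]; see [Ku2, §8.2]). *The ring $A_u$ is the section ring of the ample line bundle $\mathcal O(\rho)$ on the thin Schubert variety $X_u$. It is a finitely generated Cohen–Macaulay domain of dimension $\ell(u)+1$.*

Kumar works in characteristic zero. A short proof of the Cohen–Macaulay property in positive characteristic is recalled in Remark 7.

The variety $X_u=\operatorname{Proj}A_u$ is the union of the Bruhat cells indexed by $v\le u$. The cell of $v$ is the orbit of $x_v$ under the positive unipotent group, so $p_v$ has no zero on it. Thus
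$$X_u\subset\bigcup_{v\le u}D(p_v). \tag{3}$$

The thin theory is often stated for the reduction $L'(\lambda)$ of the lattice $U_{\mathbb Z}^-\eta_\lambda$ in the characteristic zero module. This makes no difference. The module $L(\lambda)$ surjects onto $L'(\lambda)$. Matrix coefficients embed $L_u(\lambda)^*$ in the space of sections of $\mathcal O(\lambda)$ on a Bott–Samelson resolution of $X_u$, and that space is $L'_u(\lambda)^*$ by [M1]. Hence $L(\lambda)=L'(\lambda)$. In particular, $R$ is obtained by base change from $\mathbb Z$.

## 3. Proof of Theorem A

We first record which coordinates vanish at a point of the cone over $\mathbb X$. This is the Birkhoff decomposition combined with a classical observation from [BGG].

**Lemma 1.** *Let $\mathfrak q\subset A$ be a prime ideal, not necessarily homogeneous, that does not contain every $p_v$. Then there is $w\in W$ such that:*

*(a) $p_w\notin\mathfrak q$, and $p_v\in\mathfrak q$ unless $v\ge w$;*

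*(b) $\mathfrak q$ contains every weight vector in $R_{n\rho}$, $n\ge1$, of depth less than $\ell(w)$.*

*Proof.* Let $K$ be the residue field of $\mathfrak q$. The Bruhat decomposition of $SL_2$ gives
$$\dot s_i\,y_i(K)x_w\subset y_i(K)x_w\cup y_i(K)x_{s_iw}.$$
Since $\dot s_i$ normalizes $N_i$, the set $\bigcup_wN(K)x_w$ is stable under every $\dot s_i$. It contains the big cell, so it equals $\mathbb X(K)$.

Thus $\mathfrak q$ lies over a point $\gamma x_w$ with $\gamma\in N(K)$. An element $f\in R_{n\rho}$ belongs to $\mathfrak q$ exactly when $f(\gamma\dot w\eta_{n\rho})=0$. The vector $\gamma\dot w\eta_{n\rho}$ equals $\dot w\eta_{n\rho}$ plus deeper terms, all lying in $L^w(n\rho)\otimes K$. Hence $p_w\notin\mathfrak q$. Part (b) follows because $\rho-w\rho$ is a sum of $\ell(w)$ positive roots.

It remains to show that $\dot v\eta_\rho\in L^w(\rho)$ implies $v\ge w$. We use induction on $\ell(v)$. If $v=e$, then $w=e$ by depth. Otherwise choose $i$ with $s_iv<v$, and put $w'=\min(w,s_iw)$. The operators $E_i^{(m)}$, $m>0$, kill $\dot w'\eta_\rho$. So $L^{w'}(\rho)$ is stable under the $i$-th $SL_2$. It therefore contains $L^w(\rho)$, and hence contains $\dot s_i\dot v\eta_\rho$. By induction $s_iv\ge w'$, and the subword property gives $v\ge w$. ∎

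If $W$ is finite, then $A=A_{w_0}$, and (3) already gives $\mathbb X=\operatorname{Proj}A$. In the next two statements we assume that $W$ is infinite.

Grade $A$ by *total degree*, meaning degree plus depth. The graded pieces are finite-dimensional, and the piece of total degree zero is $k$. For $j\ge0$ put
$$h_j=\sum_{\ell(w)=j}(p_w)^{a_w},$$
where the integers $a_w\ge1$ are chosen so that the finitely many summands have the same total degree. These elements are modelled on the usual parameters of an algebra with straightening law [DEP].

Distinct elements of $W$ of equal length are incomparable. So for $\mathfrak q$ and $w$ as in Lemma 1, part (a) gives
$$h_{\ell(w)}\notin\mathfrak q. \tag{4}$$

**Lemma 2.** *The sequence $h_0,h_1,h_2,\dots$ is regular in $A$.*

*Proof.* Fix $u\in W$. Let $\mathfrak q$ be the preimage in $A$ of a prime of $A_u$ other than the irrelevant maximal ideal. By (3), $p_v\notin\mathfrak q$ for some $v\le u$. The element $w$ of Lemma 1 then satisfies $w\le v\le u$. By (4), one of $h_0,\dots,h_{\ell(u)}$ lies outside $\mathfrak q$.

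These $\ell(u)+1$ elements are therefore a system of parameters of $A_u$, homogeneous for the total degree. Since $A_u$ is Cohen–Macaulay, they form a regular sequence in $A_u$.

Now suppose that $h_mg\in(h_0,\dots,h_{m-1})$ in $A$. We may assume that $g$ is homogeneous of total degree $d$. Choose $u$ so large that $\ell(u)\ge m$ and $A\to A_u$ is bijective in total degree $d$. In $A_u$ we have $g=\sum_{j<m}b_jh_j$, with every term of total degree $d$. Lift the $b_j$ to homogeneous elements of $A$. By the choice of $u$, the same equation holds in $A$. ∎

**Proposition 3.** *Let $f\in R_{n\rho}$, $n\ge1$, be a weight vector of depth less than $m$. Then a power of $f$ lies in the ideal $\mathfrak a=(h_0,\dots,h_{m-1})$ of $A$.*

*Proof.* Let $\mathfrak q\supset\mathfrak a$ be a prime with $h_m\notin\mathfrak q$. Then some $p_v$ lies outside $\mathfrak q$, so Lemma 1 provides an element $w$. By (4) we have $\ell(w)\ge m$, and so $f\in\mathfrak q$ by Lemma 1(b).

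Thus $fh_m$ lies in every prime containing $\mathfrak a$. Hence $f^rh_m^r\in\mathfrak a$ for some $r$. By Lemma 2 we may cancel $h_m^r$. ∎

**Proof of Theorem A.** By Proposition 3, a prime containing every $p_w$ contains all elements of positive degree. So the $D(p_w)$ cover $\operatorname{Proj}A$, and both inclusions in (2) are equalities. This proves $\mathbb X=\operatorname{Proj}R$.

The orbit map $N\to\operatorname{Proj}R$, $\gamma\mapsto\gamma x_w$, is given by the graded ring homomorphism
$$R\longrightarrow k[N]\otimes k[P_+],\qquad R_\lambda\ni f\longmapsto\bigl(X\mapsto f(X\dot w\eta_\lambda)\bigr)\otimes e^\lambda,$$
where $X$ ranges over $U^-$. By the definition of $L^w(\lambda)$, the kernel is
$$I^w=\bigoplus_\lambda L^w(\lambda)^\perp .$$
The target is a domain, so $I^w$ is prime and defines the reduced closure of the orbit in $\operatorname{Proj}R=\mathbb X$. Therefore $\mathbb X^w=\operatorname{Proj}(R/I^w)=\operatorname{Proj}R^w$. ∎

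The ring $R$ is generated by the $R_{\varpi_i}$ [M2, Corollaire 2]. So Theorem A exhibits $\mathbb X$ as a closed subscheme of $\prod_i\operatorname{Proj}\operatorname{Sym}R_{\varpi_i}$.

## 4. Complement: projective normality

The proof of Theorem A is complete. This section proves the following further results of Kato. The assertion about sections was conjectured in affine type in [KaS].

**Theorem B.** *Each $R^w$ is integrally closed, and $H^0(\mathbb X^w,\mathcal O(\lambda))=L^w(\lambda)^\vee$ for all $\lambda\in P_+$. In particular, $\mathbb X^w$ is projectively normal, and these sections extend to $\mathbb X$. In positive characteristic, $\mathbb X$ has a Frobenius splitting compatible with every $\mathbb X^w$.*

We use Lusztig's map $F_i^{(m)}\mapsto F_i^{(pm)}$ [Lu, Chapter 35], whose connection with Frobenius splitting is due to Kumar and Littelmann [KL]. The passage from a splitting to integral closedness is the standard argument of tight closure theory [HH].

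For a word $\mathbf i=(i_1,\dots,i_l)$, not necessarily reduced, write
$$y_{\mathbf i}(t)=y_{i_1}(t_1)\cdots y_{i_l}(t_l)=\sum_at^aF_{\mathbf i}^{(a)}.$$
The vectors $F_{\mathbf i}^{(a)}\eta_\lambda$ span $L_u(\lambda)$, where $u$ is the Demazure product of $\mathbf i$. Let $I_{\mathbf i}=\bigoplus_\lambda L_u(\lambda)^\perp$ be the ideal of $X_u$ in $R$.

We need the following facts about the Bott–Samelson variety $Z=Z_{\mathbf i}$; see [M1], and also [Ku2, §8.1] and [BK, §2.2]. It is smooth and projective. It has an open chart $\mathbb A^l$ on which the boundary divisor $\partial Z$ is $t_1\cdots t_l=0$ and the map to $X_u$ is $t\mapsto y_{\mathbf i}(t)x_e$. Finally,
$$\omega_Z^{-1}\cong\mathcal O(\partial Z)\otimes\mathcal O(\rho),\qquad H^0(Z,\mathcal O(\lambda))=L_u(\lambda)^*\quad(\lambda\in P_+). \tag{5}$$

In Lemmas 4 and 5, $k=\overline{\mathbb F}_p$.

**Lemma 4.** *There is an algebra endomorphism $\psi$ of $U^-$ with $\psi(F_i^{(m)})=F_i^{(pm)}$.*

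*Proof.* Any linear relation among monomials can be written on a single word, as $\sum_ac_aF_{\mathbf i}^{(a)}=0$. It suffices to treat relations with $c_a\in\mathbb F_p$.

Let $\sigma\in H^0(Z,\omega_Z^{-1})$ be the product of $p_e$ and the canonical section of $\mathcal O(\partial Z)$. On the chart its divisor is $t_1\cdots t_l=0$. After scaling, it is therefore $t_1\cdots t_l\,\partial_1\wedge\dots\wedge\partial_l$. By [BK, §1.3], $\sigma^{p-1}$ defines a Frobenius splitting of $Z$, given on the chart by
$$\sum_a b_at^a\longmapsto\sum_a b_{pa}^{1/p}t^a.$$

Apply this splitting to $f\in R_{p\lambda}$. By (5) we obtain $f'\in L_u(\lambda)^*$ with
$$f'(F_{\mathbf i}^{(a)}\eta_\lambda)^p=f(F_{\mathbf i}^{(pa)}\eta_{p\lambda})\quad\text{for all }a.$$
Hence $f$ kills $\sum_ac_aF_{\mathbf i}^{(pa)}\eta_{p\lambda}$. Since $f$ and $\lambda$ are arbitrary, $\sum_ac_aF_{\mathbf i}^{(pa)}=0$. ∎

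Now fix $w$ and a reduced word $\mathbf i$ for it. For each $\nu\in P_+$ there is a monomial $M_\nu=F_{\mathbf i}^{(c)}$ with $M_\nu\eta_\nu=\dot w\eta_\nu$. Given $\nu$, let $q=p^e$ exceed all entries of $c$ and all the numbers $\operatorname{ht}(\nu-s_iw\nu)$. Define a linear map $\Phi:k[N]\to k[N]$ by
$$\Phi(b)(X)=b\bigl(\psi^e(X)M_\nu\bigr)\qquad(X\in U^-).$$

**Lemma 5.**

*(a) $\Phi(bf^q)=\Phi(b)f$ whenever $f$ is defined over $\mathbb F_q$.*

*(b) $\Phi(R_{q\lambda+\nu})\subset R_\lambda$ for all $\lambda\in P_+$, and $\Phi(p_w^\nu)=1$.*

*(c) The map $\Phi:R_{q\lambda+\nu}\to R_\lambda$ sends $I^w$ into $I^w$. For every word $\mathbf j$, it sends $I_{\mathbf{ji}}$ into $I_{\mathbf j}$.*

*Proof.* (a) The value $\Phi(b)(F_{\mathbf j}^{(a)})$ is the coefficient of $t^{qa}z^c$ in $b(y_{\mathbf j}(t)y_{\mathbf i}(z))$. Replacing $b$ by $bf^q$ multiplies this polynomial by $f(y_{\mathbf j}(t^q)y_{\mathbf i}(z^q))$. All entries of $c$ are less than $q$, so only the part $f(y_{\mathbf j}(t^q))$ contributes. This gives (a).

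(b) Let $m>\lambda_i=\langle\alpha_i^\vee,\lambda\rangle$. Applying $s_i$ to the weight of $F_i^{(qm)}M_\nu\eta_{q\lambda+\nu}$ gives
$$(q\lambda+\nu)-(\nu-s_iw\nu)+q(m-\lambda_i)\alpha_i .$$
This has negative depth, so the vector is zero. By (1), $\Phi(R_{q\lambda+\nu})\subset R_\lambda$. In particular, $\Phi(p_w^\nu)\in R_0$ is the constant $p_w^\nu(M_\nu\eta_\nu)=1$.

(c) The vector $\psi^e(M_\lambda)M_\nu\eta_{q\lambda+\nu}$ has weight $w(q\lambda+\nu)$, so it is a multiple of $\dot w\eta_{q\lambda+\nu}$. Hence, for $b\in I^w$, the functional $\Phi(b)$ kills $U^-M_\lambda\eta_\lambda=L^w(\lambda)$. The second claim follows from $\psi^e(F_{\mathbf j}^{(a)})M_\nu=F_{\mathbf{ji}}^{(qa,c)}$. ∎

We return to an arbitrary algebraically closed field $k$.

**Proposition 6.** *Let $\lambda,\mu,\kappa\in P_+$ and $d=p_w^\mu$. Let $g\in R_{\lambda+\mu}$ have components of depth at most $D$. Let $\mathbf j$ contain every word of length $D$ as a subword, and put $J=I^w+I_{\mathbf{ji}}$. Suppose that*
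$$p_w^\kappa\,(g^n+b_1g^{n-1}d+\dots+b_nd^n)\in J \tag{6}$$
*for some $n\ge1$ and $b_r\in R_{r\lambda}$. Then $g\in dR_\lambda+I^w$.*

*Proof.* First let $k=\overline{\mathbb F}_p$. Put $\nu=\kappa+n\mu$. Choose $q\ge n$ large enough for Lemma 5 and such that $g$ is defined over $\mathbb F_q$.

Divide $T^q$, with remainder, by the monic polynomial $T^n+b_1T^{n-1}+\dots+b_n$. Substitute $T=g/d$ and multiply by $p_w^\kappa d^{q+n}$. By (6), this gives
$$p_w^\nu g^q\equiv b\,d^q\pmod J\qquad\text{for some }b\in R_{q\lambda+\nu}.$$
Applying $\Phi$ yields $g\equiv\Phi(b)d$ modulo $I^w+I_{\mathbf j}$. The ideal $I_{\mathbf j}$ is zero in depths at most $D$. Taking components in these depths proves the claim.

For general $k$, the conclusion says that a finite linear system for the coefficients of an element of $R_\lambda$ is solvable. If it is not solvable, some linear combination of its equations reads $0=1$. Write the left side of (6) as $x+x'$, with $x\in I^w$ and $x'\in I_{\mathbf{ji}}$. Let $S\subset k$ be the subring generated by the coefficients of that combination and of $g,b_r,x,x'$.

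The residue field of $S$ at a maximal ideal is finite, so there is a homomorphism $S\to\overline{\mathbb F}_p$ for some $p$. Over every field, $I^w$ and $I_{\mathbf{ji}}$ are defined by the same linear equations with integer coefficients. So (6) and the inconsistent combination both specialize to $\overline{\mathbb F}_p$. This contradicts the first case. ∎

**Proof of Theorem B.** *Integral closedness.* The cell $Nx_w$ is the orbit of the closed subgroup $N\cap\dot wN\dot w^{-1}$ of $\dot wN\dot w^{-1}\cong D(p_w)$. This subgroup has a polynomial coordinate ring [Ro, §3]. Thus $\mathbb X^w\cap D(p_w)=Nx_w$, and $R^w[1/p_w]$ is a Laurent polynomial ring over a polynomial ring.

The integral closure of $R^w$ is therefore a $P_+$-graded subring of $R^w[1/p_w]$. A homogeneous element of it has the form $g/p_w^\mu$, and its equation of integral dependence gives (6). By Proposition 6 it lies in $R^w$.

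*Sections.* Since $\mathbb X^w$ is integral, a section $f$ of $\mathcal O(\lambda)$ is determined by its restriction $g/p_w^\mu$ to $D(p_w)$. Choose $D$, $\mathbf j$ and $J$ as in Proposition 6. The scheme $Y=\operatorname{Proj}(R/J)$ is closed in $\mathbb X^w$ and in a thin Schubert variety, so it is projective.

The line bundle $\mathcal O_Y(\lambda)$ is generated by $R_\lambda$. Its section ring is therefore finite over the subring generated by the image of $R_\lambda$. So $f|_Y$ satisfies a monic equation with coefficients $b_r\in R_{r\lambda}$. Restricting to $Y\cap D(p_w)$ and clearing denominators gives (6). Hence $f\in R^w_\lambda$.

*Splitting.* Take $\nu=0$ and $q=p$, so that $\Phi$ does not depend on $w$. On the $\mathbb F_p$-form of $R$, use $\Phi$ in degrees divisible by $p$ and zero in all other degrees. Extend this map $p^{-1}$-linearly to $k$. By Lemma 5 it is a Frobenius splitting of $R$ preserving every $I^w$. It localizes to the required splitting of $\mathbb X$. ∎

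**Remark 7.** In characteristic $p$, the Cohen–Macaulay property in §2.3 follows from (5) by the argument of [LRT]. Let $Z$ belong to a reduced word for $u\ne e$, and let $\sigma$ be as in Lemma 4. The zero set of $p_u$ on $Z$ is $\partial Z$. The ring $A_u[1/p_u]$ is regular, being a Laurent polynomial ring over the coordinate ring of the Bruhat cell.

By local duality, some power $c$ of $p_u$ kills the local cohomology $H^j_{\mathfrak m}(A_u)$ at the irrelevant ideal for all $j\le\ell(u)$. For large $q=p^e$, the section $\sigma^{q-1}/c$ is regular on $Z$, and it splits the map $a\mapsto ca^q$ on $A_u$. That map is then both injective and zero on $H^j_{\mathfrak m}(A_u)$. So these groups vanish, and $A_u$ is Cohen–Macaulay.
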